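\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst,bm,cite}
\usepackage[a4paper,margin=2cm]{geometry}
\def\Om{\Omega}      \def\de{\delta}        \def\vp{\varphi}
\def\ve{\varepsilon} \def\la{\lambda}       \def\half{\tfrac12}
\def\lan{\langle}    \def\ran{\rangle}
\def\leq{\leqslant}  \def\geq{\geqslant}
\def\het{\hat{\eta}} \def\hth{\hat{\theta}} \def\hsi{\hat{\sigma}}
\def\hrho{\hat{\rho}}\def\hu{\hat{u}}       \def\hw{\hat{w}}
\def\hx{\hat{x}}     \def\IM{I^{\langle m\rangle}}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{rem}{\indent Remark}

\begin{document}
\begin{center}\bf
THE 1D COMPRESSIBLE NAVIER-STOKES EQUATIONS:\\[1mm]
A SHORT PROOF OF THE LIPSCHITZ DEPENDENCE\\[1mm]
OF WEAK SOLUTIONS ON DATA IN WEAK NORMS
\end{center}
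\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent\textbf{Abstract}.
We consider weak solutions of the 1D equations of a viscous heat-conducting gas, with large discontinuous data and with either the velocity or the stress prescribed at each end.
By a recent theorem of A.~Zlotnik, the specific volume, velocity and temperature, measured in $L^2$-type norms, are Lipschitz functions of the initial specific volume in $L^2$, of the initial velocity and total energy in $H^{-1}$, and of the free terms in dual norms.
We give a short self-contained proof of this theorem, keeping all its perturbation terms and all three types of boundary conditions.
The proof rests on one weighted energy inequality, whose weight comes from the Kazhikhov--Shelukhin representation of the specific volume.
The inequality itself bounds the velocity and the specific volume, and its dual bounds the temperature.
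\end{abstract}

\section{\normalsize\bf Introduction}

Global solvability of initial-boundary value problems (IBVPs) for 1D flows of a viscous heat-conducting gas goes back to A.V.~Kazhikhov and V.V.~Shelukhin \cite{KS77}, see also \cite[Ch.~2]{AKM}.
A.A.~Amosov and A.A.~Zlotnik extended the theory to large discontinuous data \cite{AZ88,AZ97,AZ99} and estimated the difference of two weak solutions in strong norms \cite{ZA97,ZA98}.
Other continuous dependence results for discontinuous solutions can be found in \cite{HZ94,H96,JZ04}.

For rapidly oscillating data one needs an estimate in which the initial velocity and energy are measured only in $H^{-1}$.
Such an estimate was announced in \cite{AZ88}.
Its first proof, and the only one known to us, is given by Zlotnik \cite[Theorem~1]{Z26}, who also allows perturbations in all the equations and deduces an $O(\ve)$ bound for the homogenization error.
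That proof relies on two linear parabolic theorems from \cite{AZ94,ZA97}.
It needs a separate nonlinear argument when the velocity is given at both ends, removes the boundary velocities by a function depending on the solution, and joins the resulting bounds in four successive Gronwall-type arguments.

Here we prove the same theorem without these ingredients. Let $\eta$ be the specific volume, $\nu$ the viscosity, and $D=\partial/\partial x$, $D_t=\partial/\partial t$.
The momentum equation provides a potential $U$ such that, up to terms given by the data and the force, $DU$ is the velocity and $D_tU$ is the stress. We use it in three ways.

First, the function $a=e^{-U/\nu}$ is Lipschitz in $x$, and $\sup_x|D_t(a\eta)|$ is integrable in $t$.
Hence multiplication by $aZ$ gives an energy inequality for $\eta D_tZ-\kappa D^2Z$, with any constant $\kappa>0$. By the Hahn--Banach theorem, this inequality also yields the test function needed for the temperature.

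Second, the difference of the potentials of two solutions satisfies an equation with this operator.
Its energy norm controls the differences of the velocities and of the time-integrated stresses, and hence of the specific volumes, for all the boundary conditions at once.

Third, since the time-integrated stress is now bounded before the temperature, the boundary velocities can be removed by a function of the data alone. This costs one integration by parts in $t$.

As a by-product, our constant does not involve the $L^2$-norm of $D_t\het$ or the $L^3$-norm of $\hth$, where $\het$ and $\hth$ are the perturbed specific volume and temperature. Both norms enter the estimates of \cite{Z26}, although its hypotheses do not list bounds for them.

Several devices are borrowed.
The exponential factor is the one in the representation of $\eta$ from \cite{KS77}; we use it as a multiplier.
From \cite{Z26} we keep the formulas for $\ln\eta$ and for the Eulerian coordinate, the multiplication of flux differences by $\het$, the addition of a modified kinetic energy to the internal one, and the integrations by parts in the terms with the perturbations and the outer pressures.
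Duality is a classical way to obtain $L^2$-bounds (for compressible flows see, for example, \cite{H06}), and so is solving a problem by means of an a priori bound for its adjoint, cf.\ \cite{L61}.

Section \ref{s2} contains the notation and all the linear results that we need, with proofs.
In Section~\ref{s3} we state the IBVPs and the theorem and prove it in four steps.
We also prove the three supplements to it given in \cite[Remark~1]{Z26}. Thus the application to homogenization in \cite{Z26}, which we do not repeat, can be based on the present proof.

\section{\normalsize\bf The notation and three linear results}
\label{s2}

Let $\Om=(0,X)$, $Q_\tau=\Om\times(0,\tau)$ for $0<\tau\leq T$, and $Q=Q_T$.
The letter $C$ denotes constants depending only on $X$ and $T$.
The letter $K$ denotes constants which may also depend on a parameter $N>1$, on the constant coefficients of the equations and on the function $C_0$ in \eqref{lip} below. None of them depends on $\tau$.
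We omit $dx$ and $dx\,dt$ in integrals over $\Om$ and $Q_\tau$.

For $v\in L^1(\Om)$, let $\lan v\ran$ be its mean value and
\[
Iv(x)=\int_0^xv(x')\,dx',\quad I^{\lan1\ran}v=Iv-\lan Iv\ran,\quad I^{\lan2\ran}v=Iv,\quad I^{\lan3\ran}v=I(v-\lan v\ran).
\]
Similarly, $I_t$ is the integral in time from $0$ to $t$.
Put $\lan v\ran_m=0$ for $m=1,2$ and $\lan v\ran_3=\lan v\ran$.
Let $\Gamma_1=\varnothing$, $\Gamma_2=\{0\}$, $\Gamma_3=\{0,X\}$, and let $H^{1;m}$ consist of the functions in $H^1(\Om)$ that vanish on $\{0,X\}\setminus\Gamma_m$. Then
\be
v=D\IM v+\lan v\ran_m,\qquad (\IM v)|_{\Gamma_m}=0,\qquad |\IM v|\leq2\|v\|_{L^1(\Om)}.
\label{prim}
\ee
As in \cite{Z26}, we set
\[
\|v\|_{H^{-1;m}}=\|\IM v\|_{L^2(\Om)}\ \ (m=1,2),\qquad
\|v\|_{H^{-1;3}}=\|Iv\|_{L^2(\Om)}+X|\lan v\ran|.
\]
For each $m$, this norm is equivalent to $\|\IM v\|_{L^2(\Om)}+|\lan v\ran_m|$ and is at most $C\|v\|_{L^1(\Om)}$. Directly from the definition,
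\be
\|Ds\|_{H^{-1;m}}\leq\|s\|_{L^2(\Om)}\quad\text{for}\ \ s\in H^1(\Om),\ \ s|_{\Gamma_m}=0.
\label{Ds}
\ee

The following short symbols always refer to $Q_\tau$.
We write $\|\cdot\|_{q,r}$ for the norm of $L^{q,r}(Q_\tau)$, that is, the $L^r(0,\tau)$-norm of the $L^q(\Om)$-norm, and $\|\cdot\|_q=\|\cdot\|_{q,q}$.
The space $V_2(Q_\tau)$ has the norm $\|\vp\|_V=\|\vp\|_{2,\infty}+\|D\vp\|_2$, and $V_{2,0}(Q_\tau)$ is its subspace defined by $\vp|_{x=0,X}=0$.
The dual norms $\|F\|_*$ and $\|F\|_{*0}$ are the suprema of $\int_{Q_\tau}F\vp$ over the unit balls of these two spaces.
The norm of a tuple is the sum of the norms of its entries.

Define the sets of exponents
\[
M_0=\{(q,r)\in[1,\infty]^2:\ \tfrac1{2q}+\tfrac1r\leq\tfrac54\},\qquad
M_1=\{(q,r)\in[2,\infty]^2:\ \tfrac1{2q}+\tfrac1r\leq\tfrac12\}.
\]
The inequality $\|v\|_{L^\infty(\Om)}^2\leq C\|v\|_{L^2(\Om)}\|v\|_{H^1(\Om)}$ gives $\|\vp\|_{\infty,4}\leq C\|\vp\|_V$.
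By the H\"older inequality, $\|\vp\|_{q,r}\leq C\|\vp\|_V$ whenever $\frac1{2q}+\frac1r\geq\frac14$, and therefore
\be
\|F\|_*\leq C\|F\|_{q,r}\ \ \text{for}\ (q,r)\in M_0,\qquad
\|F\vp\|_2\leq C\|F\|_{q,r}\|\vp\|_V\ \ \text{for}\ (q,r)\in M_1.
\label{emb}
\ee
Note that $M_0$ contains $(2,1)$ and $(1,4/3)$.

Consider the operator
\[
LZ=\mu D_tZ-\kappa D^2Z,\qquad \kappa={\rm const}>0.
\]
In the next two propositions we assume that the coefficient $\mu(x,t)$ admits a weight $a(x,t)$ with
\be
N^{-1}\leq\mu\leq N,\quad N^{-1}\leq a\leq N,\quad
\|Da\|_{L^\infty(Q)}+\|D_t(a\mu)\|_{L^{\infty,1}(Q)}\leq N.
\label{weight}
\ee

\begin{proposition}
\label{p1}
Let $Z\in W^{1,1}(0,\tau;L^2(\Om))\cap L^2(0,\tau;H^2(\Om))$ and $(Z\,DZ)|_{x=0,X}=0$. Then
\[
\|Z\|_V\leq K\big(\|Z(0)\|_{L^2(\Om)}+\|LZ\|_*\big).
\]
If $Z|_{x=0,X}=0$, then $\|LZ\|_*$ can be replaced by $\|LZ\|_{*0}$.
\end{proposition}
\begin{proof}
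Multiplying $LZ$ by $aZ$ and integrating by parts, we get
\[
\frac12\frac{d}{dt}\int_\Om a\mu Z^2+\kappa\int_\Om a(DZ)^2
=\int_\Om\big[\half Z^2D_t(a\mu)-\kappa(Da)Z\,DZ+aZ\,LZ\big].
\]
The second term in the brackets is at most $\frac\kappa2a(DZ)^2+KZ^2$.
The integral of the third over $Q_t$, $t\leq\tau$, is at most $K\|LZ\|_*\|Z\|_V$, since the function equal to $aZ$ before time $t$ and to $0$ afterwards has norm at most $K\|Z\|_V$ in $V_2(Q_\tau)$.
The Gronwall lemma, with the integrable coefficient $K(1+\|D_t(a\mu)\|_{L^\infty(\Om)})$, gives
\[
\|Z\|_V^2\leq K\big(\|Z(0)\|_{L^2(\Om)}^2+\|LZ\|_*\|Z\|_V\big),
\]
and the bound follows. If $Z$ vanishes at both ends, so does $aZ$, and $\|LZ\|_{*0}$ suffices.
\end{proof}

\begin{proposition}
\label{p2}
For any $\Phi\in L^2(Q_\tau)$ there are $y\in H^1(Q_\tau)$ and $z\in V_{2,0}(Q_\tau)$ such that
\begin{gather*}
-D_ty-\kappa Dz=\Phi,\qquad Dy=\mu z,\qquad y(\tau)=0,\\
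\|D_ty\|_2+\|z\|_V+\sup_{0\leq t\leq\tau}\|y(t)\|_{H^1(\Om)}\leq K\|\Phi\|_2.
\end{gather*}
\end{proposition}
\begin{proof}
Let $Z=I_t\psi$ with $\psi\in C_0^\infty(Q_\tau)$.
By Proposition \ref{p1}, $|\int_{Q_\tau}\Phi\,DZ|\leq M\|LZ\|_{*0}$ with $M=K\|\Phi\|_2$.
So $LZ\mapsto-\int_{Q_\tau}\Phi\,DZ$ is a well-defined linear functional on a subspace of $L^2(Q_\tau)$.
As $\|\cdot\|_{*0}\leq C\|\cdot\|_2$, the Hahn--Banach and Riesz theorems provide $z\in L^2(Q_\tau)$ with
\[
\int_{Q_\tau}z\,LZ=-\int_{Q_\tau}\Phi\,DZ\ \ \text{for all such}\ Z,\qquad
\int_{Q_\tau}zF\leq M\|F\|_{*0}\ \ \text{for all}\ F\in L^2(Q_\tau).
\]
The second relation says that no $F$ separates $z$ from the ball $\{\vp\in V_{2,0}(Q_\tau):\|\vp\|_V\leq M\}$. This ball is convex and closed in $L^2(Q_\tau)$, so it contains $z$.
Put $y(t)=\int_t^\tau(\Phi+\kappa Dz)\,dt'$. By the Fubini theorem and the first relation,
\[
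\int_{Q_\tau}y\,D\psi=\int_{Q_\tau}(\Phi+\kappa Dz)DZ=\int_{Q_\tau}(\Phi\,DZ-\kappa zD^2Z)=-\int_{Q_\tau}\mu z\psi.
\]
Thus $Dy=\mu z$, and the bounds for $y$ follow from $\|z\|_V\leq M$. The bound in $H^1(\Om)$ holds for every $t$ because $y$ is continuous with values in $L^2(\Om)$.
\end{proof}

The third result is the usual balance of kinetic energy for the equation $D_tw=DS+G$. We prove it by Steklov averaging, in the manner of \cite[Ch.~III]{LSU}.

\begin{lemma}
\label{l1}
Let $w\in L^\infty(Q)\cap L^2(0,T;H^{1;m})$, $S\in L^2(Q)$, $G\in L^1(Q)$, $w^0\in L^1(\Om)$, and let
\be
\int_\Om\big[(w-w^0-I_tG)\vp+(I_tS)D\vp\big]=0\quad\text{for all}\ \ \vp\in H^{1;m}
\label{mom}
\ee
at almost every time. Then $\|w^0\|_{L^\infty(\Om)}\leq\|w\|_{L^\infty(Q)}$. For $\tau<T$ and any bounded $y\in H^1(Q_\tau)$ with $y(\tau)=0$, we have
\be
\int_{Q_\tau}S(Dw)y=\int_{Q_\tau}\big(\half w^2D_ty-Sw\,Dy+Gwy\big)+\int_\Om\half(w^0)^2y(0).
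\label{kin}
\ee
\end{lemma}
\begin{proof}
Let the index $\ve<T-\tau$ denote the average over $(t,t+\ve)$. By \eqref{mom},
\be
\int_\Om\big(\vp\,D_tw_\ve+S_\ve D\vp-G_\ve\vp\big)=0\quad\text{for all}\ \ \vp\in H^{1;m}
\label{stek}
\ee
and almost all $t<\tau$.
As $\ve\to0$, the functions $w_\ve$, $Dw_\ve$, $S_\ve$ converge in $L^2(Q_\tau)$ and $G_\ve$ converges in $L^1(Q_\tau)$, while $|w_\ve|\leq\|w\|_{L^\infty(Q)}$.
Subtract the identities \eqref{stek} for $\ve$ and $\ve'$ and take $\vp=w_\ve-w_{\ve'}$. This shows that $\|w_\ve-w_{\ve'}\|_{L^2(\Om)}^2\to0$ in $W^{1,1}(0,\tau)$, hence uniformly.
So $w_\ve(0)$ converges in $L^2(\Om)$, and by \eqref{mom} its limit is $w^0$. This proves the first claim.
For the second, take $\vp=w_\ve y$ in \eqref{stek}, integrate over $(0,\tau)$, by parts in the first term, and let $\ve\to0$.
\end{proof}

\section{\normalsize\bf The initial-boundary value problems and the Lipschitz bound for their solutions}
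\label{s3}

In the Lagrangian mass coordinates, the specific volume $\eta$, velocity $u$, temperature $\theta$ and Eulerian coordinate $x_e$ satisfy in $Q$ the system
\begin{gather*}
D_t\eta=Du,\quad D_tu=D\sigma+g[x_e],\quad c_VD_t\theta=D\pi+\sigma Du+f[x_e],\quad D_tx_e=u,\\
\rho=1/\eta,\quad p=k\rho\theta,\quad\sigma=\nu\rho Du-p,\quad\pi=\la\rho D\theta.
\end{gather*}
Here $\nu,k,c_V,\la$ are positive constants, $g$ and $f$ are given functions of $(\chi,x,t)\in\mathbb R\times Q$, and $[x_e]$ means the substitution $\chi=x_e(x,t)$.
Problem $\mathcal P_m$, $m=1,2,3$, consists of this system and the conditions
\begin{gather*}
(\eta,u,\theta,x_e)|_{t=0}=(\eta^0,u^0,\theta^0,I\eta^0),\\
u|_{x=\alpha}=u_\alpha(t)\ \ (\alpha\notin\Gamma_m),\quad
\sigma|_{x=\alpha}=-p_\alpha(t)\ \ (\alpha\in\Gamma_m),\quad
\pi|_{x=\alpha}=\pi_\alpha(t),\qquad\alpha=0,X.
\end{gather*}
We write $\mathbf u_b=(u_0,u_X)$, $\mathbf p_b=(p_0,p_X)$, $\bm\pi_b=(\pi_0,\pi_X)$ and take the unused entries to be zero.

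In the perturbed problem $\widehat{\mathcal P}_m$, all the unknowns and data carry hats, and four relations contain additional given functions $\beta$, $\gamma$ and $\beta_e$:
\[
D_t\het=D\hu+\beta,\quad\hsi=\nu\hrho(D\hu+\beta)-\hat p,\quad
\hat\pi=\la\hrho(D\hth+\gamma),\quad\hx_e|_{t=0}=I\het^0+\beta_e.
\]

We assume the following about the data.

$(A_1)$ $N^{-1}\leq\eta^0,\het^0\leq N$; \ $u^0,\hu^0,\beta_e\in L^\infty(\Om)$; \ $\theta^0,\hth^0\in L^1(\Om)$.

$(A_2)$ The functions $g,f,\hat g,\hat f$ are measurable, continuous in $\chi$, and have majorants in $L^1(Q)$ independent of $\chi$. The majorant of $g$ has norm at most $N$ in $L^2(Q)$, and that of $\hat g$ has norm at most $N$ in $L^1(Q)$. For some $q_e\in[2,\infty]$ with the conjugate exponent $q_e'$,
\be
\|(D_\chi g,D_\chi f)\|_{L^{\infty,q_e',1}((-n,n)\times Q)}\leq C_0(n)\quad\text{for all}\ \ n>1,
\label{lip}
\ee
the norms being taken in $\chi$, $x$, $t$ in this order. Also $\beta\in L^2(Q)$, $\gamma\in L^1(Q)$ and $\|\gamma\|_{[V_{2,0}(Q)]^*}<\infty$.

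$(A_3)$ $\|(\mathbf u_b,\mathbf p_b,\hat{\mathbf p}_b)\|_{W^{1,1}(0,T)}+\|\hat{\mathbf u}_b\|_{H^1(0,T)}\leq N$ and $\bm\pi_b,\hat{\bm\pi}_b\in L^1(0,T)$.

We compare weak solutions such that $\hth\in L^2(Q)$ and
\begin{gather}
N^{-1}\leq\eta\leq N,\qquad\|u\|_{L^\infty(Q)}+\|Du\|_{L^2(Q)}+\|\theta\|_{V_2(Q)}\leq N,
\label{sol}\\
N^{-1}\leq\het\leq N,\qquad\|(\hu,\hx_e)\|_{L^\infty(Q)}+\|D\hu\|_{L^2(Q)}+\|\hth\|_{L^{\infty,1}(Q)}\leq N.
\label{solh}
\end{gather}
After enlarging $N$, this setting contains that of \cite[Theorem~1]{Z26}. For $\widehat{\mathcal P}_m$ the assumptions are the same.
For $\mathcal P_m$, that paper imposes further conditions on the data and takes the solution supplied by the existence theory \cite{AZ97,AZ99}. The bounds \eqref{sol} are among the known properties of this solution listed there before the theorem, the one in $L^\infty(Q)$ being the classical maximum estimate \cite[Section~III.7]{LSU}.
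We make no other use of those further conditions.

Weak solutions are understood as follows.
The equations for $\eta$ and $x_e$ hold in $L^2(Q)$. Their initial conditions and the boundary conditions for $u$ hold in the sense of traces. Next,
\be
\int_Q\big(-uD_t\vp+\sigma D\vp-g[x_e]\vp\big)
=\int_\Om u^0\vp(0)-\int_0^T\big(p_X\vp|_{x=X}-p_0\vp|_{x=0}\big)\,dt
\label{weaku}
\ee
for all $\vp\in C^1([0,T];H^{1;m})$ with $\vp(T)=0$. The same is required with hats.
For the temperatures, put
\[
B(\theta^0,\bm\pi_b;y)=c_V\int_\Om\theta^0y(0)+\int_0^T\big(\pi_Xy|_{x=X}-\pi_0y|_{x=0}\big)\,dt.
\]
Let $\mathcal H$ be the space of $y\in H^1(Q)$ with $y(T)=0$ and $z:=\hrho Dy\in V_{2,0}(Q)$, normed by $\|D_ty\|_{L^2(Q)}+\|z\|_{V_2(Q)}$. Its elements are bounded. We require that
\begin{gather}
\int_Q\big[-c_V\theta D_ty+\pi Dy-(\sigma Du+f[x_e])y\big]=B(\theta^0,\bm\pi_b;y),
\label{weakt}\\
\int_Q\big[-\hth(c_VD_ty+\la Dz)+\la\gamma z-(\hsi D\hu+\hat f[\hx_e])y\big]=B(\hth^0,\hat{\bm\pi}_b;y).
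\label{weakth}
\end{gather}
Here \eqref{weakt} holds for all bounded $y\in H^1(Q)$ with $y(T)=0$, and \eqref{weakth} for all $y\in\mathcal H$. In particular, $D\hth$ need not exist.

We extend the boundary velocities into $Q$ by
\[
\ell=(1-\xi)u_0+\xi u_X,\qquad\text{where}\quad
\xi(x)=\frac{I\eta^0(x)}{I\eta^0(X)}\ \ (m=1),\quad\xi=1\ \ (m=2,3),
\]
and set $\ell^0=\ell|_{t=0}$, $w^0=u^0-\ell^0$ and $E^0=\half(w^0)^2+c_V\theta^0$. This is the modified initial energy of \cite{Z26}.
Every quantity $v$ defined for $\mathcal P_m$ has a counterpart $\hat v$ for $\widehat{\mathcal P}_m$, and we write $\de v=\hat v-v$. For example, $\de(\sigma Du)=\hsi D\hu-\sigma Du$.

\begin{theorem}[Zlotnik \cite{Z26}]
\label{t1}
Let $m\in\{1,2,3\}$ and let $(A_1)$--$(A_3)$, \eqref{sol} and \eqref{solh} hold.
Write $\beta=\beta_1+\beta_2$ and $\hat g[\hx_e]-g[\hx_e]=g_1+g_2$ with any $\beta_1,\beta_2,g_1,g_2\in L^1(Q)$. Then
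\begin{multline}
\|\de\eta\|_{C([0,T];L^2(\Om))}+\|\de u\|_{L^2(Q)}+\|\de u\|_{L^\infty(0,T;H^{-1;m})}+\|\de\theta\|_{L^2(Q)}\\
+\|\de x_e\|_{L^{q_e,\infty}(Q)}+\|I_t\de\sigma\|_{C([0,T];L^2(\Om))}\leq K\Delta,
\label{main}
\end{multline}
where
\begin{align*}
\Delta={}&\|\de\eta^0\|_{L^2(\Om)}+\|\de u^0\|_{H^{-1;m}}+\|\de E^0\|_{H^{-1;3}}+\|\beta_e\|_{L^{q_e}(\Om)}\\
&+\|\de\mathbf u_b\|_{W^{1,1}(0,T)}+\|\de\mathbf p_b\|_{L^1(0,T)}+\|\de\bm\pi_b\|_{L^1(0,T)}+\|\gamma\|_{[V_{2,0}(Q)]^*}\\
&+\inf_{M_0}\|\beta_1\|_{L^{q,r}(Q)}+\inf_{M_1}\|I^{\lan3\ran}\beta_2\|_{L^{q,r}(Q)}
+\|I_tI^{\lan1\ran}\beta_2\|_{L^{q_e,\infty}(Q)}+\|\lan\beta_2\ran\|_{L^1(0,T)}\\
&+\|g_1\|_{L^1(Q)}+\|\IM g_2\|_{L^2(Q)}+\|\lan g_2\ran_m\|_{L^1(0,T)}+\|\hat f[\hx_e]-f[\hx_e]\|_{\mathcal H^*}.
\end{align*}
\end{theorem}

In the notation of \cite{Z26}, $V_{2,0}(Q)=V_{2;3_*}(Q)$ and $\mathcal H=H^{2,1;\hrho,3}(Q)$.
The statement printed there has $H^{2,1;\hrho,m}(Q)$ in the last norm. This is a misprint: the proof there gives the index $3$, and with the index $1$ or $2$ the bound is false, see Remark \ref{r2}.

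\begin{rem}
\label{r1}
1. One may replace $\de E^0$ in $\Delta$ by $\de e^0$, where $e^0=\half(u^0)^2+c_V\theta^0$, if $\de u^0$ is measured in $H^{-1;3}$.

2. The norm of $I_tI^{\lan1\ran}\beta_2$ may be dropped if the infimum over $M_1$ is restricted to $q\geq q_e$. For $q_e=2$ this is no restriction.

3. If $\|D\hu\|_{L^{2,\infty}(Q)}\leq N$, it suffices to measure $I^{\lan3\ran}\beta_2$ in $L^2(Q)$ and $\IM g_2$ in $L^{2,1}(Q)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $\Delta<\infty$.
Since $|x_e|,|\hx_e|\leq K$, condition \eqref{lip} provides a function $c\geq0$ with $\|c\|_{L^1(0,T)}\leq K$ such that
\[
\|(g[\hx_e]-g[x_e],\,f[\hx_e]-f[x_e])\|_{L^1(\Om)}\leq c(t)\|\de x_e\|_{L^{q_e}(\Om)}\quad\text{on}\ \ (0,T).
\]
Let $\mathcal E(\tau)$ be the left-hand side of \eqref{main} with $\tau$ in place of $T$, and let
\[
R=R(\tau)=\Delta+\|\de\eta\|_{2,4}+\|\de\theta\|_{2,1}+\int_0^\tau c(t)\|\de x_e\|_{L^{q_e}(\Om)}\,dt<\infty.
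\]
In Steps 1--3 we fix $\tau<T$ and show that $\mathcal E(\tau)\leq KR(\tau)$.
The norms in $R$ are weaker in time than those in $\mathcal E$, which allows us to absorb them in Step 4.

\smallskip
1. \textit{Homogeneous boundary conditions and lower order terms.} Put $P=(1-\frac xX)p_0+\frac xXp_X$ and
\[
w=u-\ell,\quad S=\sigma+P,\quad G=g[x_e]-D_t\ell-DP,\quad A=\nu D\ell-k\theta+\eta P.
\]
The last integral in \eqref{weaku} equals $\int_QD(P\vp)$. Hence $(w,S,G,w^0)$ satisfies \eqref{mom} and the other hypotheses of Lemma \ref{l1}, and so does $(\hw,\hat S,\hat G,\hw^0)$. The formulas for the stresses become
\be
\eta S=\nu Dw+A,\qquad\het\hat S=\nu D\hw+\hat A+\nu\beta.
\label{stress}
\ee
The assumptions give
\begin{gather}
\|h\|_\infty+\|D_th\|_{\infty,1}\leq K\quad\text{for}\ \ h=\ell,\,D\ell,\,P,\,DP\ \ \text{and their counterparts},
\label{lift}\\
\|(w,\hw)\|_\infty+\|(D\hw,S,\pi,D_t\hat\ell)\|_2+\|(\theta,A)\|_{\infty,2}+\|\hat G\|_1\leq K.
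\label{bdd}
\end{gather}
Since $\de\ell=(1-\hat\xi)\de u_0+\hat\xi\,\de u_X+(u_X-u_0)\de\xi$ and $\|\de\xi\|_{H^1(\Om)}\leq K\|\de\eta^0\|_{L^2(\Om)}$, we also have
\be
\|\de\ell\|_{W^{1,1}(0,T;H^1(\Om))}+\|\de P\|_{L^1(0,T;H^1(\Om))}\leq K\Delta.
\label{dlift}
\ee
Now write
\begin{gather*}
\de A=\nu D\de\ell-k\,\de\theta+\het\,\de P+P\de\eta,\qquad\de p=k\hrho(\de\theta-\rho\theta\,\de\eta),\\
\de G-g_2=g_1+g[\hx_e]-g[x_e]-D_t\de\ell-D\de P.
\end{gather*}
By \eqref{lift}--\eqref{dlift} and the H\"older inequality,
\be
\|(\de A,\de p)\|_{2,1}+\|(S\de\eta,\pi\de\eta)\|_{1,4/3}+\|(\de G-g_2,\,f[\hx_e]-f[x_e])\|_1\leq KR.
\label{low}
\ee
Finally,
\be
\|h\beta\|_*\leq K\Delta\quad\text{for}\ \ h=1,\ \hw,\ \hat P.
\label{beta}
\ee
Indeed, $\|h\|_\infty+\|Dh\|_2\leq K$ for these $h$, so it suffices to apply \eqref{emb} to the right-hand side of
\be
\int_{Q_\tau}h\beta\vp=\int_{Q_\tau}\big[(\beta_1+\lan\beta_2\ran)h\vp-(I^{\lan3\ran}\beta_2)(\vp Dh+hD\vp)\big],\qquad\vp\in V_2(Q_\tau).
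\label{betaid}
\ee

\smallskip
2. \textit{The potential, and all the bounds except that for $\de\theta$.}
Put $W=w^0+I_tG$. Identity \eqref{mom} means that $DI_tS=w-W$ and $(I_tS)|_{\Gamma_m}=0$. By \eqref{prim}, the potential
\[
U=I_tS+\IM W
\]
satisfies
\be
DU=w-\lan W\ran_m,\quad D_tU=S+\IM G,\quad U|_{\Gamma_m}=0,\quad U(0)=\IM w^0.
\label{pot}
\ee
In particular, $U\in W^{1,1}(0,T;L^2(\Om))\cap L^2(0,T;H^2(\Om))$.
Ends outside $\Gamma_m$ exist only for $m=1,2$, and there $DU=w=0$. All this holds for $\hat U$ as well.

We claim that $a=e^{-\hat U/\nu}$ is a weight for $\mu=\het$.
The mass equation reads $\nu D_t\ln\het=\hsi+\hat p$. Subtracting $D_t\hat U$ cancels the stress, and with it $D\hu$ and $\beta$:
\be
\nu D_t\ln(a\het)=\hat p-\hat P-\IM\hat G.
\label{key}
\ee
The right-hand side has norm at most $K$ in $L^{\infty,1}(Q)$, and $|\hat U(0)|\leq K$ by the first claim of Lemma~\ref{l1}.
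Hence $|\ln(a\het)|\leq K$, so $K^{-1}\leq a\leq K$ and $\|D_t(a\het)\|_{L^{\infty,1}(Q)}\leq K$.
Also $|Da|=a|D\hat U|/\nu\leq K$ by \eqref{pot}.
Thus \eqref{weight} holds with $K$ in place of $N$, and Propositions \ref{p1} and \ref{p2} apply with $\mu=\het$.

Let $Z=\de U$. We have $\het\,\de S=\de(\eta S)-S\de\eta$, so \eqref{stress} and \eqref{pot} give
\be
\het D_tZ-\nu D^2Z=\nu\beta+\de A-S\de\eta+\het\IM\de G.
\label{Z}
\ee
By \eqref{dlift} and \eqref{low},
\be
\sup_{0\leq t\leq\tau}\|\de W\|_{H^{-1;m}}\leq\|\de w^0\|_{H^{-1;m}}+\int_0^\tau\|\de G\|_{H^{-1;m}}\,dt\leq KR.
\label{W}
\ee
In view of \eqref{emb}, \eqref{low}, \eqref{beta} and \eqref{W}, both $\|Z(0)\|_{L^2(\Om)}$ and the norm $\|\cdot\|_*$ of the right-hand side of \eqref{Z} are at most $KR$. Proposition \ref{p1} yields $\|Z\|_V\leq KR$.
Since $\de w=DZ+\lan\de W\ran_m$ and $I_t\de S=Z-\IM\de W$, we conclude from \eqref{Ds}, \eqref{W} and \eqref{dlift} that
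\be
\|(\de w,\de u)\|_2+\|\de u\|_{L^\infty(0,\tau;H^{-1;m})}+\|(I_t\de S,I_t\de\sigma)\|_{2,\infty}\leq KR.
\label{du}
\ee

Next we integrate the equations for $\ln\eta$ and $x_e$ in time. Using $DI_t\de u=\de\eta-\de\eta^0-I_t\beta$, we get
\begin{gather*}
\nu\,\de\ln\eta=\nu\,\de\ln\eta^0+I_t\de\sigma+I_t\de p,\\
\de x_e=I\de\eta^0+\beta_e+I_t\lan\de u\ran+I^{\lan1\ran}(\de\eta-\de\eta^0-I_t\beta_1)-I_tI^{\lan1\ran}\beta_2.
\end{gather*}
The logarithm is bi-Lipschitz on $[N^{-1},N]$. So the first formula, with \eqref{low} and \eqref{du}, bounds $\de\eta$, and then the second, with \eqref{prim}, bounds $\de x_e$:
\be
\|\de\eta\|_{2,\infty}+\|\de x_e\|_{q_e,\infty}\leq KR.
\label{deta}
\ee
The functions $\de\eta$, $I_t\de S$ and $I_t\de\sigma$ belong to $C([0,T];L^2(\Om))$, so their bounds hold at every $t\leq\tau$.

\smallskip
3. \textit{The temperature.}
Let $Y=\|\de\theta\|_2$. Proposition \ref{p2}, with $\kappa=\la/c_V$ and $\Phi=\de\theta/c_V$, gives $y$ and $z$ such that
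\be
-c_VD_ty-\la Dz=\de\theta,\quad Dy=\het z,\quad
\|D_ty\|_2+\|z\|_V+\sup_{t}\|y(t)\|_{H^1(\Om)}\leq KY.
\label{y}
\ee
In particular, $\|y\|_\infty+\|y\|_V\leq KY$. Extended by zero for $t>\tau$, the function $y$ belongs to $\mathcal H$.
In \eqref{weakt} we write $\pi Dy=\la zD\theta+z\pi\de\eta$ and integrate the first term by parts. Subtracting the result from \eqref{weakth}, we obtain
\be
Y^2=\int_{Q_\tau}\big[(\pi\de\eta-\la\gamma)z+\de(\sigma Du+f[x_e])\,y\big]+B(\de\theta^0,\de\bm\pi_b;y).
\label{Y}
\ee
For each of the two solutions, substitute $\sigma Du=S\,Dw+S\,D\ell-P\,Du$ and apply \eqref{kin} to the first summand.
This produces the term $-\de(Sw)Dy=-\het\,\de(Sw)z$, in which, by \eqref{stress},
\[
\het\,\de(Sw)=\de(\eta Sw)-Sw\,\de\eta=\tfrac\nu2D\de(w^2)+(\de A+\nu\beta)\hw+A\,\de w-Sw\,\de\eta.
\]
After moving $D$ from $\de(w^2)$ to $z$, identity \eqref{Y} becomes $Y^2=J_0+\dots+J_4$, where
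\begin{align*}
J_0&=B(\de E^0/c_V,\de\bm\pi_b;y),\qquad J_1=\half\int_{Q_\tau}\de(w^2)(D_ty+\nu Dz),\\
J_2&=\int_{Q_\tau}\big[(Sw+\pi)\de\eta-(\de A+\nu\beta)\hw-A\,\de w-\la\gamma\big]z,\\
J_3&=\int_{Q_\tau}\de(Gw+f[x_e])\,y,\qquad J_4=\int_{Q_\tau}\de(S\,D\ell-P\,Du)\,y.
\end{align*}
We check that $|J_i|\leq KRY$ for each $i$, using \eqref{bdd}, \eqref{du} and \eqref{y} throughout.

For $J_0$, formula \eqref{prim} gives $|\int_\Om\de E^0y(0)|\leq C\|\de E^0\|_{H^{-1;3}}\|y(0)\|_{H^1(\Om)}$, and the traces of $y$ at $x=0,X$ are bounded by $KY$.
For $J_1$, it suffices to note that $|\de(w^2)|\leq K|\de w|$.
In $J_2$, the norm $\|\cdot\|_{*0}$ of the bracket is at most $KR$ by \eqref{emb}, \eqref{low}, \eqref{beta} and $\|A\,\de w\|_{2,1}\leq\|A\|_{\infty,2}\|\de w\|_2$.

In $J_3$ we have
\[
\de(Gw+f[x_e])=\big\{G\de w+(\de G-g_2)\hw+f[\hx_e]-f[x_e]\big\}+g_2\hw+\big(\hat f[\hx_e]-f[\hx_e]\big).
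\]
The sum in braces has norm at most $KR$ in $L^1(Q_\tau)$, by \eqref{low} and
\[
\|G\de w\|_1\leq\|g[x_e]-D_t\hat\ell-DP\|_2\|\de w\|_2+\|D_t\de\ell\|_1\|\de w\|_\infty\leq KR.
\]
The last summand has norm at most $\Delta$ in $\mathcal H^*$.
For the middle one, $\hw y\in L^2(0,\tau;H^{1;m})$ and $\|\hw y\|_\infty+\|D(\hw y)\|_2\leq KY$, so \eqref{prim} gives
\be
\Big|\int_{Q_\tau}g_2\hw y\Big|=\Big|\int_{Q_\tau}\big[\lan g_2\ran_m\hw y-(\IM g_2)D(\hw y)\big]\Big|\leq K\Delta Y.
\label{g2}
\ee

In $J_4$, the equation $D\de u=D_t\de\eta-\beta$ gives
\[
\de(S\,D\ell-P\,Du)=(D\hat\ell)D_t(I_t\de S)-\hat PD_t\de\eta+\hat P\beta+S\,D\de\ell-\de P\,Du.
\]
The first two terms have the form $hD_tv$, with $h$ as in \eqref{lift} and $\max_{t\leq\tau}\|v\|_{L^2(\Om)}\leq KR$ by Step~2. Since $\|D_t(hy)\|_{2,1}\leq KY$, we get
\[
\Big|\int_{Q_\tau}h(D_tv)y\Big|=\Big|\int_\Om(hvy)|_{t=0}+\int_{Q_\tau}vD_t(hy)\Big|\leq KRY.
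\]
The third term is covered by \eqref{beta}, and the fourth has norm at most $K\Delta$ in $L^1(Q_\tau)$ by \eqref{dlift}.
For the fifth, integration by parts gives $|\int_\Om\vp Du|\leq C\|u\|_{L^\infty(\Om)}\|\vp\|_{H^1(\Om)}$. Taking $\vp=y\,\de P$ and using \eqref{dlift}, we see that it contributes at most $K\Delta Y$.

Thus $Y\leq KR$. Together with \eqref{du} and \eqref{deta}, this proves $\mathcal E(\tau)\leq K_1R(\tau)$ for $\tau<T$. Letting $\tau\to T$ extends the bound to $\tau=T$.

\smallskip
4. \textit{Absorption.} For $0\leq s<\tau\leq T$, the H\"older inequality on $(s,\tau)$ gives
\[
R(\tau)\leq R(s)+\Big[(\tau-s)^{1/4}+(\tau-s)^{1/2}+\int_s^\tau c\,dt\Big]\mathcal E(\tau),\qquad R(0):=\Delta.
\]
Since $\|c\|_{L^1(0,T)}\leq K$, we can divide $[0,T]$ into $n\leq K$ intervals $[s,\tau]$ on each of which the bracket is at most $1/(2K_1)$.
On each of them $R(\tau)\leq2R(s)$. Hence $\mathcal E(T)\leq K_1R(T)\leq2^nK_1\Delta$.
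\end{proof}

\begin{proof}[Proof of Remark \ref{r1}]
1. We have $\de E^0=\de e^0-\hat\ell^0\de u^0-\big(u^0-\half(\ell^0+\hat\ell^0)\big)\de\ell^0$, where $|u^0|\leq K$ by Lemma~\ref{l1}. As in Step 1, $\de\ell^0$ is bounded in terms of $\de\eta^0$ and $\de\mathbf u_b$. The formula $I(\hat\ell^0v)=\hat\ell^0Iv-I((D\hat\ell^0)Iv)$ shows that $\|\hat\ell^0v\|_{H^{-1;3}}\leq K\|v\|_{H^{-1;3}}$. Also $\|v\|_{H^{-1;m}}\leq\|v\|_{H^{-1;3}}$.

2. This follows from $I^{\lan1\ran}\beta_2=I^{\lan3\ran}\beta_2-\lan I^{\lan3\ran}\beta_2\ran+(x-X/2)\lan\beta_2\ran$.

3. The stronger norms were needed only in \eqref{betaid} and \eqref{g2}. Under the additional bound, we have there $\|\vp Dh\|_2\leq\|\vp\|_{\infty,2}\|Dh\|_{2,\infty}\leq K\|\vp\|_V$ and $\|D(\hw y)\|_{2,\infty}\leq KY$.
\end{proof}

\begin{rem}
\label{r2}
{\rm For $m=1,2$, the space $H^{2,1;\hrho,m}(Q)$ of \cite{Z26} has the same norm as $\mathcal H$, but its elements vanish at $x=X$. It cannot replace $\mathcal H$ in $\Delta$.
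To see this, take solutions of two problems $\mathcal P_m$ with $f=0$ and smooth data that differ only in $\pi_X$, equal to $0$ and $1$ respectively. They are distinct by \eqref{weakt}.
Let $\zeta_\ve(x)=\max\{0,1-(X-x)/\ve\}$, $0<\ve<X$.
Since $\int_QD(\zeta_\ve y)=\int_0^Ty|_{x=X}\,dt$, the second solution also solves $\widehat{\mathcal P}_m$ with $\hat\pi_X=0$, $\hat f=D\zeta_\ve$ and $\gamma=-\het\zeta_\ve/\la$.
If $y|_{x=X}=0$, then $\int_Q\hat fy=-\int_Q\zeta_\ve Dy$.
So the modified $\Delta$ would be $O(\ve^{1/2})$, while the left-hand side of \eqref{main} is positive and independent of $\ve$.}
\end{rem}

\renewcommand{\refname}{\normalsize\bf REFERENCES}
\end{document}
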